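\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{mathrsfs}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Cht}{Cht}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oS}{\overline{\mathcal{S}}}
\newcommand{\oeta}{\overline{\eta}}
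\newcommand{\hG}{\widehat{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\one}{\mathbf{1}}

\title{Parahoric monodromy and created classes in the cohomology of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Salmon: at a place where a cuspidal automorphic representation of a split group over a function field has a parahoric fixed vector, its Langlands parameter is tame, with unipotent monodromy bounded by a two-sided cell. Earlier proofs of the bound first show that nearby cycles commute with pushforward from stacks of shtukas. We do without this step. The only cohomology classes that matter are those created from an automorphic form, and they come from the special fiber by construction.
\end{abstract}

\maketitle

\section{Introduction}

Shtukas were introduced by Drinfeld in order to find the Langlands correspondence for function fields in the cohomology of a moduli space. V.~Lafforgue \cite{Laf} used shtukas with many legs to attach Galois representations to cusp forms on any reductive group. Let $C$ be a smooth projective geometrically connected curve over $\mathbb{F}_q$ with function field $K$, let $G$ be a split connected reductive group, and let $\hG$ be its dual group over $E=\overline{\mathbb{Q}}_\ell$, where $\ell\nmid q$. For an effective divisor $N$ with principal congruence subgroup $K_N$, and a cocompact lattice $\Xi\subset Z_G(K)\backslash Z_G(\mathbb{A}_K)$, Lafforgue's excursion operators give a decomposition of Hecke modules
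\begin{equation}\label{eq:decomposition}
C_c^{\mathrm{cusp}}\bigl(G(K)\backslash G(\mathbb{A}_K)/K_N\Xi,\,E\bigr)=\bigoplus_\rho \mathfrak{H}_\rho ,
\end{equation}
compatible with increasing $N$. It is indexed by conjugacy classes of semisimple Galois representations $\rho$ with values in $\hG(E)$. A cuspidal representation $\pi$ \emph{has parameter} $\rho$ if $\pi^{K_N}$ is nonzero and occurs in $\mathfrak{H}_\rho$ for some $N$ and $\Xi$. The level of $\pi$ should bound the ramification of $\rho$. At parahoric level, this is the main theorem of Salmon's paper \cite{Sal}.

\begin{theorem}[{\cite[Theorem~1.1]{Sal}}]\label{thm:main}
Let $\pi$ be a cuspidal automorphic representation of $G(\mathbb{A}_K)$ whose central character has finite order, and let $\rho$ be a parameter of $\pi$. Let $p$ be a closed point of $C$, and suppose that $\pi$ has a nonzero vector fixed by a standard parahoric subgroup $P\subset G(K_p)$. Write $I^1_{K_p}\subset I_{K_p}$ for wild inertia and inertia at $p$.
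\begin{enumerate}
\item We have $\rho(I^1_{K_p})=1$, and $\rho(\gamma)$ is unipotent for every $\gamma\in I_{K_p}$.
\item Let $w_P$ be the longest element in the Weyl group of the reductive quotient of $P$. Let $u_P\subset\hG$ be the unipotent class that Lusztig attaches to the two-sided cell of $w_P$. Then $\rho(\gamma)\in\overline{u_P}$ for every $\gamma\in I_{K_p}$.
\end{enumerate}
\end{theorem}

Most of \cite{Sal} is spent proving that the canonical map
\begin{equation}\label{eq:can}
R\fp_!\,\Psi\,\mathscr{F}\longrightarrow \Psi\, R\fp_!\,\mathscr{F}
\end{equation}
is an isomorphism, where $\fp$ is the non-proper map that sends a shtuka to its legs, $\mathscr{F}$ is a Satake sheaf and $\Psi$ denotes iterated nearby cycles. The method adapts Xue's proof of smoothness \cite{Xue}. It needs a local model theorem, Eichler--Shimura relations and a constancy theorem for the cohomology of nearby cycles, a comparison of iterated with diagonal nearby cycles, and an inverse built from Zorro's lemma. The bound in (2) is then obtained from Bezrukavnikov's theorem on cells \cite{Bez} and the framed excursion algebra of Lafforgue and Zhu \cite{LZ}. The isomorphism \eqref{eq:can} has since been extended to deeper levels by Salmon \cite{Sal2} and by Eteve and Xue \cite{EX}, with refinements of the same method. Part (1) also follows from the local-global compatibility theorem of Genestier and Lafforgue \cite{GL}. That theorem holds up to semisimplification, so it does not give (2).

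Our proof uses neither the injectivity nor the surjectivity of \eqref{eq:can}. It rests on two observations about the class with two legs $V,V^*$ that is created from a $P$-invariant form $f\in\mathfrak{H}_\rho$. First, this class can already be created on the special fiber. It therefore satisfies every relation that the monodromy of the local nearby cycles satisfies. Second, every such relation passes from this one class to $\rho$ itself, and not only to the semisimplification of $\rho|_{I_{K_p}}$. To see this we create a second pair of legs, let the \emph{global} Galois group act on it, and use the positivity of a Hermitian form.

The first observation has precedents. At an unramified place it is Lafforgue's argument that excursion operators are unramified \cite[Proposition~10.10]{Laf}, a statement he attributes to B\"ockle, Harris, Khare and Thorne. Genestier and Lafforgue \cite{GL} also use the map from nearby cycles without needing it to be invertible. The idea of applying Bezrukavnikov's theorem to $w_P$ to bound monodromy is taken from Yun \cite[\S4]{Yun} and from \cite[\S6]{Sal}. Apart from standard facts about the moduli stacks and nearby cycles, we quote three results: Lafforgue's construction of $\rho$, and the local theorems of Gaitsgory and Bezrukavnikov. All three are also inputs to \cite{Sal}. We do not reprove that \eqref{eq:can} is an isomorphism.

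Section~\ref{sec:shtukas} fixes notation for shtukas. Section~\ref{sec:excursion} recalls Lafforgue's construction and proves the second observation. Section~\ref{sec:nearby} defines the local relations, and Section~\ref{sec:specialization} proves the first observation. In Section~\ref{sec:Langlands} we deduce Theorem~\ref{thm:main}.

\section{Moduli of shtukas with a parahoric place}\label{sec:shtukas}

Fix an algebraic closure $\overline K$. Put $\oeta=\Spec\overline K$ and $\Gamma=\Aut(\overline K/K)$, and let $k\subset\overline K$ be the algebraic closure of $\mathbb{F}_q$. Sheaves are constructible complexes with coefficients in $E$, and functors are derived. Diagonal maps are denoted by $\Delta$.

Let $\pi$, $\rho$ and $P$ be as in Theorem~\ref{thm:main}. The group $P$ contains the standard Iwahori subgroup, and hence the first congruence subgroup of $G(O_p)$. So we can fix $\Xi$, a level $N=p+N'$ with $p\notin N'$, and a nonzero $P$-invariant form
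\[ f\in\mathfrak{H}_\rho \]
of level $N$. Let $\cG$ be the smooth affine group scheme over $C$ that equals $G$ away from $p$ and is the Bruhat--Tits group scheme of $P$ at $p$.

\begin{definition}
The local Hecke stack $\Hk_\cG$ classifies a point $x$ of $C$ and a modification $\cE_1\dashrightarrow\cE_0$ at $x$ of $\cG$-torsors on the formal disc around $x$. The affine Grassmannian $\Gr_\cG$ classifies the same data with a trivialization of $\cE_0$.
\end{definition}

Thus $\Hk_\cG=[L^+\cG\backslash\Gr_\cG]$, and $\Gr_\cG$ is ind-proper over $C$ \cite{Ric}. We only consider sheaves with bounded support. On such a support, $L^+\cG$ acts through a smooth quotient of finite type. The stack of chains $\cE_2\dashrightarrow\cE_1\dashrightarrow\cE_0$ at a single point has three maps to $\Hk_\cG$: the maps $q_1,q_2$, where $q_i$ remembers $\cE_i\dashrightarrow\cE_{i-1}$, and the ind-proper map $c$ that remembers the composite. Convolution is $A*B=c_!(q_1^*A\otimes q_2^*B)$. Geometric Satake gives a monoidal functor $V\mapsto\cS_V$ from $\Rep(\hG)$ to sheaves on $\Hk_\cG|_{C\setminus p}$, normalized to be perverse on the fibers of $\Gr_\cG$.

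\begin{definition}
The stack $\Cht_n$ classifies points $x_1,\dots,x_n$ of $C\setminus N'$ and chains
\[ \cE_n\dashrightarrow\cdots\dashrightarrow\cE_1\dashrightarrow\cE_0={}^\tau\cE_n \]
of $\cG$-torsors on $C$ with level structure along $N'$. Here $\cE_i\dashrightarrow\cE_{i-1}$ is a modification at $x_i$, and $\tau$ is Frobenius pullback. The map $\fp\colon\Cht_n\to C^n$ records the points, and $\epsilon_i\colon\Cht_n\to\Hk_\cG$ records the $i$th modification.
\end{definition}

The legs $x_i$ are allowed to meet $p$. Bounded parts of $\Cht_n$ are separated Deligne--Mumford stacks locally of finite type \cite[\S3]{AH}. Locally on $C^n$, their quasi-compact open substacks are quotients of schemes by finite groups. As in \cite{Laf}, $\fp_!$ means the inductive system of pushforwards from these open substacks, and its stalks and cohomology groups are the inductive limits.

By Beauville--Laszlo gluing, the map $\Cht_2|_{\Delta}\to\Cht_1$ that forgets the middle torsor is the base change of $c$ along $\epsilon_1$. For a scheme $T$ over $C\setminus N'$ and sheaves $A,B$ on $\Hk_{\cG,T}$, proper base change therefore gives the \emph{fusion isomorphism}
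\begin{equation}\label{eq:fusion}
\fp_!(\epsilon_1^*A\otimes\epsilon_2^*B)\cong\fp_!\,\epsilon_1^*(A*B)
\end{equation}
on $T$. The left side is computed on $\Cht_2$ with both legs equal. The isomorphism is natural in $A$ and $B$, and commutes with base change in $T$.

We now compare with the stacks used by Lafforgue. Define $\Cht_{N,n}$ in the same way, using $G$-torsors with level structure along $N$ and legs in $C\setminus N$. On either stack, over $(C\setminus N)^n$, put $\mathscr{F}_{V_1,\dots,V_n}=\bigotimes_i\epsilon_i^*\cS_{V_i}$. This sheaf descends to $\Cht_{N,n}/\Xi$. Applying $R^0\fp_!$ on that quotient gives Lafforgue's cohomology sheaf $\cH_{V_1,\dots,V_n}$ on $(C\setminus N)^n$. Fusion identifies $\Delta^*\cH_{V_1,\dots,V_n}$ with $\cH_{V_1\otimes\cdots\otimes V_n}$ \cite[\S4]{Laf}.

The change of level map $\Cht_{N,n}\to\Cht_n|_{(C\setminus N)^n}$ is finite \'etale (see \cite[\S3.5]{Bie}). Indeed, the trivializations of a shtuka on the formal disc at $p$ form a $P$-torsor by Lang's theorem, and $\Cht_{N,n}$ is its quotient by the first congruence subgroup. Pullback along this map, followed by the trace for $\Cht_{N,n}\to\Cht_{N,n}/\Xi$, gives a morphism on $(C\setminus N)^n$
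\begin{equation}\label{eq:lambda}
\lambda\colon R^0\fp_!\bigl(\mathscr{F}_{V_1,\dots,V_n}\text{ on }\Cht_n\bigr)\longrightarrow\cH_{V_1,\dots,V_n}.
\end{equation}
It is natural in the $V_i$. It also commutes with fusion, because forgetting the middle torsor forms a cartesian square with each of the two coverings.

For the trivial representation $\one$, the support of $\mathscr{F}_{\one}$ is the constant family with fiber $\Bun_{\cG,N'}(\mathbb{F}_q)=G(K)\backslash G(\mathbb{A}_K)/PK_N$. In this case $\lambda$ sends a finitely supported function to the sum of its $\Xi$-translates. Since $\Xi$ acts with finite stabilizers and $f$ is $P$-invariant, we can write
\begin{equation}\label{eq:lift}
f=\lambda(\tilde f),\qquad \tilde f\in C_c\bigl(\Bun_{\cG,N'}(\mathbb{F}_q),E\bigr).
\end{equation}

\section{Excursion operators on created classes}\label{sec:excursion}

We first state what we use from the construction of \eqref{eq:decomposition}. Let $\Omega$ be an algebraic closure of the function field of $C^n$, and let $\fsp$ be a specialization from $\Spec\Omega$ to $\Delta(\oeta)$. In other words, $\fsp$ is an embedding in $\Omega$ of the strict henselization of $C^n$ at $\Delta(\oeta)$. This ring is a domain, so the pair $(\Omega,\fsp)$ is unique up to isomorphism and we are free to choose it. The $n$ projections of $\fsp$ to $C$ give embeddings $\iota_1,\dots,\iota_n\colon\overline K\to\Omega$.

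\begin{theorem}[V.~Lafforgue]\label{thm:Lafforgue}
There are subspaces $H(V)\subset\cH_V|_{\oeta}$, functorial in $V\in\Rep(\hG)$, such that $H(\one)$ is the space of cusp forms \eqref{eq:decomposition}. The group $\Gamma^n$ acts on
\[ H(V_1\otimes\cdots\otimes V_n)\subset\cH_{V_1,\dots,V_n}|_{\Delta(\oeta)}, \]
with the following properties.
\begin{enumerate}[(a)]
\item The action is natural in each $V_i$. Treating two factors as one restricts the action to the corresponding diagonal. Inserting a factor $\one$ adds a copy of $\Gamma$ that acts trivially.
\item For $\hG$-maps $x\colon\one\to\bigotimes V_i$ and $\xi\colon\bigotimes V_i\to\one$, the excursion operator $H(\xi)\circ(\gamma_i)_i\circ H(x)$ preserves $\mathfrak{H}_\rho$. Its only eigenvalue there is $\xi\bigl((\rho(\gamma_i))_i\cdot x\bigr)$. Excursion operators commute with one another.
\item The map $\fsp^*\colon\cH_{V_1,\dots,V_n}|_{\Delta(\oeta)}\to\cH_{V_1,\dots,V_n}|_{\Spec\Omega}$ is injective. If $g\in\Aut(\Omega/k)$ and $(\gamma_i)_i\in\Gamma^n$ satisfy $g\iota_i=\iota_i\gamma_i$ for all $i$, then
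\[ \fsp^*\bigl((\gamma_i)_i\cdot h\bigr)=g\cdot\fsp^*(h)\qquad\text{for } h\in H(V_1\otimes\cdots\otimes V_n). \]
\end{enumerate}
\end{theorem}

The space $H(V)$ is the Hecke-finite part of the cohomology. Parts (a) and (b) are proved in \cite[\S\S9--11]{Laf} and summarized in \cite[\S1]{LafIntro}. The injectivity in (c) is \cite[Proposition~8.32]{Laf}. The formula in (c) is part of the definition of the action \cite[Remarque~8.18, Proposition~8.27]{Laf}.

Identify $V\otimes V^*$ with $\End(V)$, and let $\delta\colon\one\to V\otimes V^*$ be the map given by the identity of $V$. We call $H(\delta)f$ the \emph{created class}. For $a$ in the abstract group algebra $E[\Gamma]$, let $\rho_V(a)\in\End(V)$ be its action through $\rho$. Extend the notation $(\gamma,1)$ linearly to $(a,1)$.

\begin{proposition}\label{prop:detect}
Let $a\in E[\Gamma]$, and let $\phi\colon V\otimes V^*\to U$ be a morphism in $\Rep(\hG)$. If
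\[ H(\phi)\,(a,1)\,H(\delta)f=0, \]
then $\phi(\rho_V(a))=0$.
\end{proposition}

\begin{proof}
Put $A=V\otimes V^*$. Let $\sigma\in\Gamma$, and let $b\colon U\otimes A\to\one$ be a $\hG$-invariant pairing. Using the four factors of $A\otimes A$, form the operator
\[ T=H(b)\,H(\phi\otimes1_A)\,(1,1,\sigma,1)\,(a,1,1,1)\,H(1_A\otimes\delta)\,H(\delta). \]
It is a linear combination of excursion operators. By (b), its only eigenvalue on $\mathfrak{H}_\rho$ is $b\bigl(\phi(\rho_V(a)),\rho_V(\sigma)\bigr)$. Now apply (a) twice. Treating the last two factors as one, we can move $a$ past $H(1_A\otimes\delta)$. Treating the first two factors as one, we can move $\sigma$ past $H(\phi\otimes1_A)$. This gives
\[ T=H(b)\,(1,\sigma,1)\,H(1_U\otimes\delta)\;H(\phi)\,(a,1)\,H(\delta). \]
So $Tf=0$, and the eigenvalue is zero. Writing $D\subset\End(V)$ for the linear span of $\rho_V(\Gamma)$, we obtain
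\begin{equation}\label{eq:orthogonal}
b\bigl(\phi(\rho_V(a)),X\bigr)=0\qquad\text{for all } X\in D \text{ and all invariant } b.
\end{equation}

This is a purely algebraic statement, so we may choose a field isomorphism $E\cong\mathbb{C}$. Since $\rho$ is semisimple, the Zariski closure $L$ of $\rho(\Gamma)$ is reductive, possibly disconnected. Choose maximal compact subgroups $L_c\subset L$ and $\hG_c\subset\hG$ with $L_c\subset\hG_c$. They are Zariski dense in $L$ and $\hG$. Give $V$ and $U$ Hermitian inner products that are $\hG_c$-invariant and linear in the first variable, and write $X^\dagger$ for the adjoint of $X\in\End(V)$.

By density, $D$ is also the span of the image of $L_c$. This image is a group of unitary operators, so $D^\dagger=D$. The pairing
\[ b(u,X)=\langle u,\phi(X^\dagger)\rangle \]
is complex bilinear and $\hG_c$-invariant, hence $\hG$-invariant. With this $b$ and $X=\rho_V(a)^\dagger$, equation \eqref{eq:orthogonal} reads $\|\phi(\rho_V(a))\|^2=0$.
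\end{proof}

The second half of the proof is Weyl's unitary trick. It takes the place of Richardson's theorem that semisimple tuples have closed conjugacy classes \cite{Richardson}.

\section{Nearby cycles over a valuation ring}\label{sec:nearby}

Let $\mathcal{O}\subset\overline K$ be the valuation ring above $p$ that defines the inclusion $I_{K_p}\subset\Gamma$, and let $S=\Spec\mathcal{O}$. This is a strictly henselian local scheme with generic point $\oeta$ and closed point $s=\Spec k$. The group $I_{K_p}$ acts on $S$ over $C_k$, and acts trivially on $s$. We use the following formulation of the theory of nearby cycles.

\begin{theorem}[{\cite[Theorem~1.7]{HS}}]\label{thm:HS}
Let $X$ be a separated scheme of finite presentation over $S$, and let $j\colon X_{\oeta}\to X$ be the inclusion. Then $j^*$ is an equivalence from the category of universally locally acyclic (ULA) sheaves on $X/S$ to the category of sheaves on $X_{\oeta}$. Its inverse is $j_*$.
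\end{theorem}

By smooth descent, the theorem applies to $\Hk_{\cG,S}$. Let $\oS_V$ be the ULA extension of $\cS_V|_{\oeta}$. Smooth pullback, external product over $S$ and proper pushforward preserve ULA sheaves, and hence so does convolution. By full faithfulness, the monoidal structure and the Galois descent datum of the Satake sheaves extend uniquely to isomorphisms
\[ \oS_V*\oS_W\cong\oS_{V\otimes W},\qquad \gamma^*\oS_V\cong\oS_V\quad(\gamma\in I_{K_p}). \]
The special fiber
\[ Z_\cG(V)=\oS_V|_s=(j_*\cS_V)|_s \]
is by definition the sheaf of nearby cycles of $\cS_V$. It is perverse on the partial affine flag variety $\Gr_{\cG,s}$. The two isomorphisms above restrict to its usual monoidal structure, given by the K\"unneth formula, and to its usual action of $I_{K_p}$. This way of presenting Gaitsgory's central sheaves \cite{Gai} is used, for example, in \cite{AGLR}.

\begin{definition}
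For $a\in E[I_{K_p}]$ and a morphism $\phi\colon V\otimes V^*\to U$ in $\Rep(\hG)$, let $\theta_\cG(a,\phi)$ be the composite
\[ Z_\cG(\one)\xrightarrow{\ \delta\ }Z_\cG(V)*Z_\cG(V^*)\xrightarrow{\ a*1\ }Z_\cG(V)*Z_\cG(V^*)\xrightarrow{\ \phi\ }Z_\cG(U). \]
\end{definition}

Pullback along a smooth surjection is faithful on perverse sheaves. So the vanishing of $\theta_\cG(a,\phi)$ on $\Hk_{\cG,s}$ can be tested on $\Gr_{\cG,s}$.

The local theorems that we will quote concern Iwahori level, and one of them assumes that the group is simple. The next lemma reduces us to that case. Let $G'$ be either $G$ or an almost simple factor of the simply connected cover of its derived group. Let $\cG'$ be a parahoric model of $G'$ as in Section~\ref{sec:shtukas}, such that $G'\to G$ extends to $\cG'\to\cG$. This gives an ind-proper map $\varpi\colon\Gr_{\cG'}\to\Gr_\cG$. Regard representations of $\widehat{G'}$ as representations of $\hG$.

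\begin{lemma}\label{lem:pushforward}
If $V$ and $U$ are representations of $\widehat{G'}$, then $\theta_\cG(a,\phi)$ is identified with $\varpi_!\,\theta_{\cG'}(a,\phi)$ on $\Gr_{\cG,s}$.
\end{lemma}

\begin{proof}
Use primes for the sheaves attached to $\cG'$. Away from $p$, we have an isomorphism of monoidal functors $\varpi_!\cS'_V\cong\cS_V$. This is a tautology if $G'=G$. Otherwise it is the compatibility of geometric Satake with products and central isogenies. Since $\varpi_!$ preserves ULA sheaves, the isomorphism extends uniquely to $\varpi_!\oS'_V\cong\oS_V$, equivariantly for $L^+\cG'$ and $I_{K_p}$.

Proper base change and the projection formula now give $\varpi_!(A*\oS'_W)\cong(\varpi_!A)*\oS_W$, naturally in $A$ and compatibly with restriction to $s$. For $A=\oS'_V$ this agrees with $\varpi_!\oS'_{V\otimes W}\cong\oS_{V\otimes W}$, because it does so over $\oeta$. Restrict to $s$ and take $W=V^*$. Naturality in $A$ identifies the middle arrows of the two composites, and naturality in the representation identifies the outer arrows.
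\end{proof}

\section{Specialization commutes with inertia on each leg}\label{sec:specialization}

Put $S^2=S\times_kS$. Base change $\Cht_1$ to $S$ and $\Cht_2$ to $S^2$, and define
\[ \cK_V=\fp_!\,\epsilon_1^*\oS_V\ \text{ on }S,\qquad \cK_{V,W}=\fp_!\bigl(\epsilon_1^*\oS_V\otimes\epsilon_2^*\oS_W\bigr)\ \text{ on }S^2. \]
Then $\cK_{V,W}$ is equivariant for $I_{K_p}\times I_{K_p}$, and $\Delta^*\cK_{V,W}\cong\cK_{V\otimes W}$ by \eqref{eq:fusion}. Over $\oeta\times_k\oeta$, it is the pullback of $\fp_!\mathscr{F}_{V,W}$ from $(C\setminus N)^2$, with the equivariant structure of a pullback.

Set
\[ M(V)=H^0_c\bigl(\Cht_{1,s},\,\epsilon_1^*Z_\cG(V)\bigr)=H^0(\cK_V|_s). \]
Cohomology on a strictly henselian local scheme is the stalk at the closed point. So we have a map, natural in $V$,
\[ \can\colon M(V)=H^0(S,\cK_V)\longrightarrow H^0(\cK_V|_{\oeta})\xrightarrow{\ \lambda\ }\cH_V|_{\oeta}. \]
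The group $I_{K_p}\times I_{K_p}$ acts on $M(V\otimes W)$ through its action on $Z_\cG(V)*Z_\cG(W)$. By the naturality of \eqref{eq:fusion} over $s$, this is also its action on the stalk of $\cK_{V,W}$ at the fixed point $(s,s)$.

\begin{proposition}\label{prop:equivariant}
Let $m\in M(V\otimes W)$ be such that $\can(m)\in H(V\otimes W)$. Then for all $\gamma_1,\gamma_2\in I_{K_p}$,
\[ \can\bigl((\gamma_1,\gamma_2)\,m\bigr)=(\gamma_1,\gamma_2)\can(m). \]
\end{proposition}

\begin{proof}
Let $R$ be the henselization of $S^2$ at $(s,s)$. The ring $\mathcal{O}$ is a filtered union of local rings $\mathcal{O}_{X,x}$ of smooth curves $X$ finite over $C_k$. Hence $R$ is the filtered union of the henselizations of the smooth surfaces $X\times_kX$ at $(x,x)$. In particular $R$ is a strictly henselian domain, and an algebraic closure $\Omega$ of its fraction field is an algebraic closure of the function field of $C^2$.

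The two copies of $\mathcal{O}$ in $R$ give embeddings $\iota_1,\iota_2\colon\overline K\to\Omega$. The pair $(\gamma_1,\gamma_2)$ fixes $(s,s)$, so it acts on $R$. Extend this action to an automorphism $g$ of $\Omega$. Then $g$ fixes $k$, and $g\iota_i=\iota_i\gamma_i$. Consider restriction to the geometric generic point:
\[ r\colon M(V\otimes W)=H^0(\Spec R,\cK_{V,W})\longrightarrow H^0(\cK_{V,W}|_{\Spec\Omega})\xrightarrow{\ \lambda\ }\cH_{V,W}|_{\Spec\Omega}. \]
Since $\cK_{V,W}$ is equivariant and $\lambda$ is defined on $(C\setminus N)^2$, we have
\begin{equation}\label{eq:transport}
r\bigl((\gamma_1,\gamma_2)\,m\bigr)=g\cdot r(m).
\end{equation}

Because $S$ is henselian, its diagonal lifts to a local map $S\to\Spec R$. This makes $\Delta(\oeta)$ a geometric point of $\Spec R$. Because $\Spec R$ is irreducible, there is a specialization from $\Spec\Omega$ to $\Delta(\oeta)$ in $\Spec R$. Let $\fsp$ be its image in $C^2$. The two projections of this specialization factor through $S$, so the embeddings $\overline K\to\Omega$ attached to $\fsp$ are $\iota_1$ and $\iota_2$. The germ at $\Spec\Omega$ of a section over $\Spec R$ is the specialization of its germ at $\Delta(\oeta)$. As $\lambda$ is a map of sheaves that commutes with fusion, it follows that
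\[ r=\fsp^*\circ\can. \]
Now \eqref{eq:transport} and Theorem~\ref{thm:Lafforgue}(c) give
\[ \fsp^*\can\bigl((\gamma_1,\gamma_2)\,m\bigr)=g\cdot\fsp^*\can(m)=\fsp^*\bigl((\gamma_1,\gamma_2)\can(m)\bigr), \]
and $\fsp^*$ is injective.
\end{proof}

\begin{theorem}\label{thm:relations}
Let $a\in E[I_{K_p}]$, and let $\phi\colon V\otimes V^*\to U$ be a morphism in $\Rep(\hG)$. If $\theta_\cG(a,\phi)=0$, then $\phi(\rho_V(a))=0$.
\end{theorem}

\begin{proof}
The sheaf $\epsilon_1^*\oS_{\one}$ is the constant sheaf on $\Bun_{\cG,N'}(\mathbb{F}_q)\times S$. So the function $\tilde f$ of \eqref{eq:lift} is an element of $M(\one)$ with $\can(\tilde f)=f$. Put $m=M(\delta)\tilde f$. Then $\can(m)=H(\delta)f$ lies in $H(V\otimes V^*)$. Proposition~\ref{prop:equivariant} and the naturality of $\can$ give
\[ H(\phi)\,(a,1)\,H(\delta)f=\can\bigl(M(\phi)\,(a,1)\,M(\delta)\tilde f\bigr). \]
The operator applied to $\tilde f$ on the right is the one induced by $\theta_\cG(a,\phi)$, so it is zero. We conclude by Proposition~\ref{prop:detect}.
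\end{proof}

\section{Consequences for Langlands parameters}\label{sec:Langlands}

It remains to supply local relations. Let $\cI$ be the group scheme $\cG$ in the case of the standard Iwahori subgroup, and write $Z=Z_\cI$. Fix an identification $\mathbb{Z}_\ell(1)\cong\mathbb{Z}_\ell$, and let $t\colon I_{K_p}\to\mathbb{Z}_\ell$ be the resulting tame character.

\begin{theorem}[Gaitsgory \cite{Gai,Gai2}; see also \cite{AR}]\label{thm:Gaitsgory}
There is a unipotent tensor automorphism $\mathfrak{M}$ of $Z$ such that each $\gamma\in I_{K_p}$ acts by $\mathfrak{M}^{t(\gamma)}$. For an Iwahori-equivariant perverse sheaf $L$ on $\Gr_{\cI,s}$, the convolution $Z(V)*L$ is perverse. There is an isomorphism $Z(V)*L\cong L*Z(V)$ that is natural in $V$ and $L$, compatible with tensor products in $V$, and commutes with $\mathfrak{M}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
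Let $V$ be a faithful representation, and let $\phi$ be the identity of $V\otimes V^*$. Suppose that $a\in E[I_{K_p}]$ acts by zero on $Z(V)$. Then $\theta_\cI(a,\phi)=0$, so $\theta_\cG(a,\phi)=0$ by Lemma~\ref{lem:pushforward}, and $\rho_V(a)=0$ by Theorem~\ref{thm:relations}. By Theorem~\ref{thm:Gaitsgory}, this applies to $a=\gamma-1$ for $\gamma\in I^1_{K_p}$. It also applies to $a=(\gamma-1)^n$ for any $\gamma\in I_{K_p}$ and large $n$.
\end{proof}

For the next theorem and lemma, which are purely local, assume that $G$ is almost simple and simply connected. For $w$ in the affine Weyl group, let $L_w$ be the intersection complex of the corresponding Schubert variety in $\Gr_{\cI,s}$. For a two-sided cell $\mathbf{c}$, let $\mathcal{P}_{\le\mathbf{c}}$ be the Serre subcategory of Iwahori-equivariant perverse sheaves generated by the $L_w$ with $w$ in a cell $\le\mathbf{c}$. Define $\mathcal{P}_{<\mathbf{c}}$ likewise. For a Duflo involution $d\in\mathbf{c}$, let $\mathcal{A}_d$ be the full subcategory of $\mathcal{P}_{\le\mathbf{c}}/\mathcal{P}_{<\mathbf{c}}$ formed by the subquotients of the objects $L_d*Z(V)$. It is monoidal for truncated convolution $\bullet$, with unit $L_d$. The functor $V\mapsto L_d*Z(V)$ is monoidal through the isomorphisms
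\begin{equation}\label{eq:truncated}
(L_d*Z(V))\bullet(L_d*Z(W))\cong(L_d\bullet L_d)*Z(V)*Z(W)\cong L_d*Z(V)*Z(W),
\end{equation}
the first of which comes from Theorem~\ref{thm:Gaitsgory} \cite[\S4]{Bez}.

\begin{theorem}[{Bezrukavnikov \cite[Theorems~1 and~2]{Bez}}]\label{thm:Bezrukavnikov}
There are a subgroup $H_d\subset\hG$, a unipotent element $N_d\in\hG$ that centralizes $H_d$, and a monoidal equivalence $\mathcal{A}_d\cong\Rep(H_d)$. Under this equivalence, the monoidal functor $V\mapsto L_d*Z(V)$ is restriction to $H_d$, and $\mathfrak{M}$ is the action of $N_d$. The conjugacy class of $N_d$ corresponds to $\mathbf{c}$ under Lusztig's bijection \cite{Lus4}.
\end{theorem}

\begin{lemma}\label{lem:cell}
Suppose that $G$ is almost simple and simply connected, and that the $\hG$-map $\phi\colon\End(V)\to U$ vanishes on the image of $\overline{u_P}$. Then $\theta_\cG(\gamma,\phi)=0$ for all $\gamma\in I_{K_p}$.
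\end{lemma}

\begin{proof}
The element $d=w_P$ is a Duflo involution \cite{Lus2}, since its $a$-value equals its length and the Kazhdan--Lusztig polynomial $P_{1,d}$ is $1$. Let $\mathbf{c}$ be its cell, so that $N_d\in u_P$. Closures of nilpotent orbits are cones, so $N_d^{t(\gamma)}\in\overline{u_P}$.

Put $\theta=\theta_\cI(\gamma,\phi)$. By Theorem~\ref{thm:Gaitsgory}, the isomorphism \eqref{eq:truncated} respects the action of $\mathfrak{M}$ on the factor $Z(V)$. Hence Theorem~\ref{thm:Bezrukavnikov} identifies the image in $\mathcal{A}_d$ of
\[ L_d*\theta\colon L_d\longrightarrow L_d*Z(U) \]
with the linear map $E\to U$ that sends $1$ to $\phi(N_d^{t(\gamma)})=0$. A morphism that vanishes in the Serre quotient has its image in $\mathcal{P}_{<\mathbf{c}}$. But $L_d$ is simple and does not lie in $\mathcal{P}_{<\mathbf{c}}$. So $L_d*\theta$ is already zero as a map of perverse sheaves. By Theorem~\ref{thm:Gaitsgory}, so is $\theta*L_d$.

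The projection $\varpi\colon\Gr_{\cI,s}\to\Gr_{\cG,s}$ is smooth and surjective, and $L_d$ is a shift of the constant sheaf on its fiber over the base point. Up to this shift, the functor $(-)*L_d$ is therefore $\varpi^*\varpi_!$. Lemma~\ref{lem:pushforward} now gives $\varpi^*\theta_\cG(\gamma,\phi)=0$, and $\varpi^*$ is faithful on perverse sheaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $G$ again be any split reductive group. Let $G_1,\dots,G_r$ be the almost simple factors of the simply connected cover of its derived group. The parahoric $P$ determines standard parahorics $P_i\subset G_i(K_p)$, with group schemes $\cG_i\to\cG$. The adjoint group of $\hG$ is $\prod\hG_i$, and the unipotent variety of $\hG$ maps isomorphically onto that of $\prod\hG_i$. Lusztig's bijection is defined factor by factor, so $u_P$ corresponds to $\prod u_{P_i}$. By part (1), $\rho(\gamma)$ is unipotent. It therefore suffices to show that its image $g_i\in\hG_i$ lies in $\overline{u_{P_i}}$ for each $i$.

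Let $F$ be a regular function on $\hG_i$ that vanishes on $\overline{u_{P_i}}$. Like every regular function, it is the pullback of a linear form on $\End(V)$ for some $V\in\Rep(\hG_i)$. The linear span of the image of $\overline{u_{P_i}}$ in $\End(V)$ is stable under conjugation. Let $\phi\colon\End(V)\to U$ be the quotient by this span, so that the linear form factors through $\phi$.

Lemma~\ref{lem:cell} gives $\theta_{\cG_i}(\gamma,\phi)=0$, and Lemma~\ref{lem:pushforward} gives $\theta_\cG(\gamma,\phi)=0$. By Theorem~\ref{thm:relations} we have $\phi(\rho_V(\gamma))=0$, and hence $F(g_i)=0$. Since $F$ was arbitrary, $g_i\in\overline{u_{P_i}}$.
\end{proof}

\end{document}
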